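\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cC{{\mathcal C}}
\def\eps{\varepsilon}
\def\mand{\qquad\mbox{and}\qquad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Level curves with few zeros and poles]{Level curves of rational functions\\ with few zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pakovich and Shparlinski, and later Orevkov and Pakovich, bounded the number of solutions of $|P_1(z)|=|P_2(z)|=1$ in terms of the degrees of the rational functions $P_1$ and $P_2$. We remove the dependence on the degrees: if $P_1$ and $P_2$ have $s$ distinct zeros and poles in total, then there are at most $(s-2)(3s-5)$ isolated solutions. We construct polynomials with at least $(s-2)^2-1$ solutions, so the bound is optimal up to a factor $3+o(1)$. The upper bound extends to unimodular points on curves of any genus.
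\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ailon and Rudnick~\cite{AR}, if $P_1,P_2\in\C[z]$ are non-constant and multiplicatively independent, then all the polynomials
$$
\gcd\left(P_1(z)^k-1,\,P_2(z)^k-1\right),\qquad k=1,2,\ldots,
$$
divide one fixed non-zero polynomial. This is a statement about torsion points on a curve $\cC\subset\C^*\times\C^*$. Corvaja, Masser and Zannier~\cite{CMZ} raised the corresponding question about all {\it unimodular points} of $\cC$, that is, about $\cC\cap\T^2$, where $\T=\{z\in\C:|z|=1\}$. For a curve parametrised by rational functions $P_1$ and $P_2$ of degrees $n_1$ and $n_2$, this leads to the system
\begin{equation}\label{eq:sys}
|P_1(z)|=|P_2(z)|=1 .
\end{equation}

Pakovich and Shparlinski~\cite{PS} proved that~\eqref{eq:sys} has at most $(n_1+n_2)^2$ solutions, unless
\begin{equation}\label{eq:BW}
P_1=B_1\circ W\mand P_2=B_2\circ W,
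\end{equation}
where $W$ is a rational function and $B_1,B_2$ are quotients of finite Blaschke products, that is, rational functions mapping $\T$ into itself. In the case~\eqref{eq:BW} there are infinitely many solutions. Orevkov and Pakovich~\cite[Theorem~1.1]{OP} lowered the bound to
\begin{equation}\label{eq:OP}
2n_1n_2
\end{equation}
and showed that this value is attained for all $n_1$ and $n_2$.

So nothing better can be said in terms of the degrees alone. However, the degrees count zeros and poles with multiplicities, and it turns out that large multiplicities cannot produce many solutions. Let $s$ be the number of {\it distinct} zeros and poles of the two functions. We show that either of the degrees in~\eqref{eq:OP} may be replaced by $s-2$, with the same constant $2$, and that both degrees may be replaced by $s$ if this constant is raised to $3$. We also give constructions which show that the resulting bounds have the right order of magnitude for all $n_1$, $n_2$ and $s\ge4$. Our upper bounds hold in every genus, and they apply to the isolated solutions in the exceptional case~\eqref{eq:BW} as well.

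That some bound independent of the exponents exists is to be expected from Khovanskii's theory of fewnomials~\cite{Kh}. From there we take the idea of eliminating logarithms by repeated use of Rolle's theorem (see also~\cite{BS}). The auxiliary curve in our proof is the critical locus of the amoeba map, which Mikhalkin~\cite{Mi} described by means of the logarithmic Gauss map (see also~\cite{Kr}). Lang, Shapiro and Shustin~\cite{LSS} bound the number of intersections of its image with a line by counting cusps and tangencies, and Nisse~\cite{Ni} counts the cusps using the Gauss maps of the curve and of its conjugate. Their estimates are expressed through the degree or the Newton polygon, whereas we need a count that involves only $s$ and the genus. The two pencils of lines or circles in our examples go back to Wilmshurst~\cite{Wi} and to~\cite{OP}. The new ingredient of the main construction is a quadrature formula which lets $P_1$ and $P_2$ share almost all their zeros. It doubles the number of solutions obtained for a given~$s$.

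\section{Results}

By the genus of an irreducible curve $\cC\subset\C^*\times\C^*$ we mean the genus of its smooth projective model. A {\it place at infinity} of $\cC$ is a point of this model at which at least one of the two coordinate functions has a zero or a pole.

\begin{theorem}\label{thm:curve}
Let $\cC\subset\C^*\times\C^*$ be an irreducible algebraic curve of genus $g$ with $s$ places at infinity, and let $\chi=2g-2+s$. Then $\cC\cap\T^2$ has at most $\chi(3\chi+1)$ isolated points. In particular, $\cC$ has either infinitely many or at most $\chi(3\chi+1)$ unimodular points, whatever its degree.
\end{theorem}

For rational functions $P_1$ and $P_2$, let $s(P_1,P_2)$ be the number of points of $\C\cup\{\infty\}$ that are a zero or a pole of at least one of them. We count the solutions of~\eqref{eq:sys} in $\C\cup\{\infty\}$; a M\"obius change of variable shows that this does not affect~\eqref{eq:OP}.

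\begin{theorem}\label{thm:main}
Let $P_1$ and $P_2$ be rational functions of degrees $n_1,n_2\ge1$, and let $s=s(P_1,P_2)$. Unless~\eqref{eq:BW} holds, the system~\eqref{eq:sys} has at most
\begin{equation}\label{eq:main}
(s-2)\min\{2n_1,\ 2n_2,\ 3s-5\}
\end{equation}
solutions. If~\eqref{eq:BW} holds, then~\eqref{eq:main} bounds the number of isolated solutions.
\end{theorem}

The bound~\eqref{eq:main} is smaller than~\eqref{eq:OP} as soon as one of the degrees exceeds $s-2$. Our next result goes in the opposite direction.

\begin{theorem}\label{thm:low}
\begin{enumerate}
\item[(i)] For every $s\ge4$ there are polynomials $P_1,P_2$ with $s(P_1,P_2)=s$ for which the number of solutions of~\eqref{eq:sys} is finite and at least $(s-2)^2-1$.
\item[(ii)] For all $a,b\ge1$ there are rational functions $P_1,P_2$ of degrees $a,b$ with $s(P_1,P_2)\le a+b+2$ for which~\eqref{eq:sys} has exactly $2ab$ solutions.
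\item[(iii)] For every $m\ge1$ there is an irreducible curve of genus at most $4m-3$, with at most four places at infinity, whose number of unimodular points is finite and at least $2m^2$.
\end{enumerate}
\end{theorem}

Thus quadratic growth is unavoidable both in $s$ and in $g$.

Let $M(n_1,n_2,s)$ be the largest finite number of solutions of~\eqref{eq:sys} for rational functions with $1\le\deg P_i\le n_i$ and $s(P_1,P_2)\le s$.

\begin{cor}\label{cor:order}
For all $n_1,n_2\ge1$ and $s\ge4$ we have
$$
\frac{2}{25}\le\frac{M(n_1,n_2,s)}{\min\{n_1,s\}\min\{n_2,s\}}\le3 .
$$
If moreover $n_1\le s-3$, then
$$
2n_1\min\{n_2,s-n_1-2\}\le M(n_1,n_2,s)\le 2n_1\min\{n_2,s-2\}.
$$
In particular, $M(n_1,n_2,s)=(2+o(1))\,n_1\min\{n_2,s\}$ as $n_1/s\to0$.
\end{cor}

Indeed, the upper bounds follow from~\eqref{eq:OP} and~\eqref{eq:main}. For the first lower bound we use Theorem~\ref{thm:low}\,(ii) with $a=\min\{n_1,k\}$ and $b=\min\{n_2,k\}$, where $k=\lfloor s/2\rfloor-1\ge s/5$. For the second we take $a=n_1$ and $b=\min\{n_2,s-n_1-2\}$.

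As in~\cite{PS}, a bound for~\eqref{eq:sys} yields a quantitative form of the Ailon--Rudnick theorem.

\begin{cor}\label{cor:AR}
Let $P_1,P_2\in\C[z]$ be non-constant and multiplicatively independent, and let $P_1P_2$ have $\rho$ distinct zeros. Then there is a non-zero $F\in\C[z]$ of degree at most $(\rho-1)(3\rho-1)$ that is divisible by $\gcd(P_1^k-1,P_2^\ell-1)$ for all $k,\ell\ge1$.
\end{cor}

To see this, suppose first that~\eqref{eq:sys} has infinitely many solutions. By~\cite[Section~2.4]{OP}, we then have $P_1=W^a$ and $P_2=cW^b$ for a polynomial $W$, positive integers $a,b$ and $c\in\T$. By independence, $c$ is not a root of unity, so all the greatest common divisors equal $1$. Otherwise, let $F=\prod(z-w)^{e(w)}$, where $w$ runs through the solutions and $e(w)$ is the multiplicity of $w$ as a zero of $P_1(z)-P_1(w)$. Since $P_1'/P_1$ has at most $\rho-1$ zeros in $\C$, counted with multiplicities,~\eqref{eq:main} with $s=\rho+1$ gives $\deg F\le(\rho-1)(3\rho-2)+\rho-1$.

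\section{Proofs}

We derive both upper bounds from the following statement, in which a constant function has degree $0$.

\begin{theorem}\label{thm:X}
Let $P_1,P_2$ be meromorphic functions of degrees $n_1,n_2\ge1$ on a compact connected Riemann surface $X$ of genus $g$. Let $S$ be the set of their zeros and poles, and let $\chi=2g-2+\#S$. Put
$$
\omega_i=dP_i/P_i,\qquad \gamma=\omega_2/\omega_1,\qquad r=\deg\gamma .
$$
Then $r\le\chi$, and the system~\eqref{eq:sys} has at most
$$
r\min\{2n_1,\ 2n_2,\ 2\chi+r+1\}
$$
isolated solutions in $X$.
\end{theorem}

\begin{proof}
We identify finite sets with reduced divisors. Both divisors $\dv\omega_i+S$ are effective of degree $\chi$, and their difference is $\dv\gamma$. Hence $r\le\chi$.

On $X\setminus S$ put $u_i=\log|P_i|$, so that $du_i=\Re\omega_i$. If $\gamma$ is constant, then it is a quotient of two residues and hence real, so $u_2-\gamma u_1$ is constant. The solution set is then empty or equal to $P_1^{-1}(\T)$, and it has no isolated points.

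Now let $r\ge1$. By symmetry, it suffices to prove the bound
$$
M=r\min\{2n_1,\ 2\chi+r+1\}.
$$
We first show that, for all but finitely many $c\in\R$,
\begin{equation}\label{eq:generic}
\#\{z\in X\setminus S:\ u_1(z)=c,\ u_2(z)=0\}\le M.
\end{equation}

\smallskip
{\it Step 1: eliminating $u_2$.}
Let $c$ be a regular value of $u_1$. Then $\Gamma=u_1^{-1}(c)$ is a finite disjoint union of smooth closed curves in $X$; here $u_1$ is considered wherever it is finite. We also assume that $\Gamma$ contains no point of $S$ and no critical point of $\gamma$. Only finitely many $c$ are excluded in this way.

Any $k\ge1$ zeros of $u_2$ on a component of $\Gamma$ cut it into $k$ open arcs. By Rolle's theorem, each arc has a non-zero tangent vector $v$ with $du_2(v)=0$. Both $\omega_1(v)$ and $\omega_2(v)$ are then purely imaginary, and $\omega_1(v)\ne0$, so $\gamma$ is real at the base point of $v$. Therefore the left-hand side of~\eqref{eq:generic} is at most
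$$
N_c=\#\{z\in\Gamma:\ \gamma(z)\in\R\}.
$$

\smallskip
{\it Step 2: complexification.}
Let $\overline X$ be $X$ with the conjugate complex structure, and let $Y$ be the normalisation of the curve
\begin{equation}\label{eq:fibre}
\left\{(z,w)\in X\times\overline X:\ \gamma(z)=\overline{\gamma(w)}\right\}.
\end{equation}
It is a compact Riemann surface, possibly disconnected. The projections $p:Y\to X$ and $q:Y\to\overline X$ have degree $r$ and are non-constant on every component.

Let $e(z)$ be the multiplicity of $\gamma$ at $z$. In suitable local coordinates at a point $(z,w)$, the curve~\eqref{eq:fibre} is given by $\xi_1^{e(z)}=\xi_2^{e(w)}$. So there are $\gcd(e(z),e(w))$ points $y\in Y$ over $(z,w)$, and at each of them the multiplicity of $p$ is
\begin{equation}\label{eq:ram}
e_p(y)=\frac{e(w)}{\gcd(e(z),e(w))}\le e(w).
\end{equation}

The map $(z,w)\mapsto(w,z)$ lifts to an antiholomorphic involution of $Y$. Its fixed set $Y_\R$ is a finite disjoint union of smooth circles lying over the diagonal. Consider the meromorphic functions
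$$
t=\gamma(z)=\overline{\gamma(w)}\mand G_i=P_i(z)\overline{P_i(w)},\quad i=1,2,
$$
on $Y$. The zeros and poles of $G_1$ and $G_2$ lie in $E=p^{-1}(S)\cup q^{-1}(S)$, and $G_1$ is real on $Y_\R\setminus E$. Moreover, $\omega_2=\gamma\omega_1$ gives
\begin{equation}\label{eq:key}
\frac{dG_2}{G_2}=p^*\omega_2+q^*\overline{\omega_2}
=t\left(p^*\omega_1+q^*\overline{\omega_1}\right)=t\,\frac{dG_1}{G_1}.
\end{equation}

If $z$ is counted by $N_c$, then $e(z)=1$, so there is exactly one point of $Y$ over $(z,z)$. This point lies in $Y_\R$, and $G_1=e^{2c}$ there. Thus
\begin{equation}\label{eq:Nc}
N_c\le\#\{y\in Y_\R:\ G_1(y)=e^{2c}\}.
\end{equation}
Excluding finitely many more values of $c$, we may assume that $G_1$ is not identically equal to $e^{2c}$ on any component of $Y$. Since $G_1$ has at most $2n_1r$ poles, counted with multiplicities, we obtain $N_c\le2n_1r$.

\smallskip
{\it Step 3: eliminating $u_1$.}
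Only the components of $Y$ on which $G_1$ is non-constant contribute to~\eqref{eq:Nc}. Let $Y'$ be such a component, let $g'$ be its genus, and put $E'=E\cap Y'$. Let $d$ be the degree of $p$ on $Y'$. Then $t$ has degree $dr$ on $Y'$, so $q$ also has degree $d$ there. By~\eqref{eq:ram} and the Riemann--Hurwitz formula, applied first to $p$ and then to $\gamma$,
\begin{equation}\label{eq:genus}
2g'-2\le d(2g-2)+d\sum_{w\in X}(e(w)-1)=d(4g-4+2r).
\end{equation}
Every point of $E'\cap Y_\R$ belongs to both $p^{-1}(S)$ and $q^{-1}(S)$, and hence
\begin{equation}\label{eq:E}
\#E'+\#(E'\cap Y_\R)\le2d\,\#S.
\end{equation}

Let $\eta$ be the non-zero differential $dG_1/G_1$ on $Y'$, and let $T$ be the polar divisor of $t$ on $Y'$. By~\eqref{eq:key}, both $\eta$ and $t\eta$ have at most simple poles, all lying in $E'$. Therefore the divisor
$$
A=\dv\eta+E'-T
$$
is effective. Its degree is $2g'-2+\#E'-dr$, so~\eqref{eq:genus} and~\eqref{eq:E} give
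\begin{equation}\label{eq:A}
\deg A+\#(E'\cap Y_\R)\le d(2\chi+r).
\end{equation}

If $G_1=e^{2c}$ has $k\ge1$ solutions on a circle of $Y_\R\cap Y'$, then they cut it into $k$ open arcs. By Rolle's theorem, an arc that avoids $E'$ contains a zero of $\eta$, and this zero lies in the support of $A$ or of $T$. By~\eqref{eq:A}, the contribution of $Y'$ to~\eqref{eq:Nc} is therefore at most $d(2\chi+r)$ plus the number of poles of $t$ on $Y_\R\cap Y'$.

The degrees $d$ add up to at most $r$. A pole of $t$ on $Y_\R$ lies over a point $(z,z)$ with $\gamma(z)=\infty$, and $Y$ has $e(z)$ points over $(z,z)$. So $t$ has at most $r$ distinct poles on $Y_\R$. Hence $N_c\le r(2\chi+r)+r$, and~\eqref{eq:generic} is proved.

\smallskip
{\it Step 4: isolated solutions.}
Let $z_1,\ldots,z_N$ be distinct isolated solutions of~\eqref{eq:sys}. In a suitable local coordinate $\xi$ at $z_j$ we have $u_2=\Re\xi^k$ for some $k\ge1$. So two arcs issue from $z_j$ on which $u_2=0$. We choose these $2N$ arcs so short that, apart from their initial points, they are pairwise disjoint and contain no zeros of $u_1$. For every sufficiently small $c>0$, each arc contains a point where $u_1=c$ or $u_1=-c$. Applying~\eqref{eq:generic} to $c$ and to $-c$, we get $2N\le2M$.
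\end{proof}

To prove Theorem~\ref{thm:curve}, we apply Theorem~\ref{thm:X} to the coordinate functions on the smooth projective model of $\cC$. Every isolated point of $\cC\cap\T^2$ is the image of an isolated solution of~\eqref{eq:sys}. If a coordinate function is constant, then $\cC\cap\T^2$ is empty or a circle, and there is nothing to prove.

Theorem~\ref{thm:main} follows from the case $g=0$ of Theorem~\ref{thm:X}, since by~\cite{PS} all solutions are isolated unless~\eqref{eq:BW} holds.

\medskip

We turn to Theorem~\ref{thm:low}. Call a closed topological disc in $\C$ {\it essential} for an $\R^2$-valued map $h$ if $h$ is continuous on it, has no zeros on its boundary, and has non-zero winding number along the boundary. An essential disc contains a zero of $h$, and it remains essential under uniformly small perturbations of $h$. Every sufficiently small disc around a non-degenerate zero is essential.

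\begin{lemma}\label{lem:approx}
Suppose that $h$ has $N$ disjoint essential discs, and that on their union $h$ is a uniform limit of maps $(\delta_1\log|P_1|,\delta_2\log|P_2|)$ with constants $\delta_i>0$ and non-constant rational functions $P_i$. Then, for one of these pairs $P_1,P_2$ and some $c_1,c_2>0$, the number of solutions of $|c_1P_1|=|c_2P_2|=1$ is finite and at least $N$.
\end{lemma}

\begin{proof}
Take a pair for which the discs are essential. By Sard's theorem, there are $c_1,c_2$ arbitrarily close to $1$ for which all solutions are non-degenerate. The solution set is then compact and discrete, and it meets every disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}\,{\rm(i)}]
Put $m=s-2\ge2$, $\lambda=e^{2\pi i/(3m)}$ and $\zeta_j=e^{2\pi ij/m}$ for $j=1,\ldots,m$. For small real $\eps$, define
$$
\gamma_\eps(z)=\overline\lambda z+\lambda\,\frac{(z-\eps)^{m-2}}{z^{m-1}}.
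$$
We construct two differentials with real residues whose quotient is $\gamma_\eps$.

\smallskip
{\it Step 1: a quadrature formula.}
We claim that for all small $\eps$ there are $\alpha_j>0$ and $a_j\in\C$, with $\alpha_j\to1$ and $a_j\to\zeta_j$ as $\eps\to0$, such that
\begin{equation}\label{eq:quad}
\gamma_\eps(a_j)\in[-2,2]\mand
\sum_{j=1}^m\alpha_ja_j^{-k}=0,\quad k=1,\ldots,m-1.
\end{equation}

The function $\gamma_0(z)=\overline\lambda z+\lambda/z$ maps $\T$ to $[-2,2]$, and $\gamma_0'(\zeta_j)\ne0$ because $\lambda^{2m}\ne1$. So for small real $\eps$ and $\theta_j$ the equation
$$
\gamma_\eps(a_j)=\gamma_0(\zeta_je^{i\theta_j})
$$
defines $a_j$ near $\zeta_j$ as a smooth function of $(\eps,\theta_j)$, with $a_j=\zeta_je^{i\theta_j}$ for $\eps=0$. This takes care of the first condition in~\eqref{eq:quad}.

The second condition becomes a system of $2m-2$ real equations in the $2m$ real unknowns $\alpha_j,\theta_j$. For $\eps=0$ it has the solution $\alpha_j=1$, $\theta_j=0$. Its linearisation at this solution sends $(x,y)\in\R^m\times\R^m$ to
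$$
\left(\widehat x(k)-ik\,\widehat y(k)\right)_{k=1}^{m-1},
\qquad\text{where}\quad\widehat x(k)=\sum_{j=1}^m x_j\zeta_j^{-k}.
$$
If $(x,y)$ is in the kernel, then $\widehat x(k)=ik\,\widehat y(k)$. Conjugating the equation with index $m-k$ also gives $\widehat x(k)=-i(m-k)\,\widehat y(k)$. Hence $\widehat x(k)=\widehat y(k)=0$ for $k=1,\ldots,m-1$, and $x$ and $y$ are constant vectors. The kernel thus has dimension $2$, so the linearisation is surjective. The claim follows from the implicit function theorem.

\smallskip
{\it Step 2: two harmonic functions.}
Let $D(z)=\prod_j(z-a_j)$ and $\kappa=\sum_j\alpha_j$. As $\eps\to0$, we have $D(z)\to z^m-1$ and $\kappa\to m$. By~\eqref{eq:quad}, the function $f_1(z)=\sum_j\alpha_j/(z-a_j)$ vanishes at $0$ to order at least $m-1$. Therefore
$$
f_1(z)=\frac{\kappa z^{m-1}}{D(z)},
$$
and the function $f_2=\gamma_\eps f_1$ satisfies
$$
f_2(z)=\kappa\,\frac{\overline\lambda z^m+\lambda(z-\eps)^{m-2}}{D(z)}
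=\kappa\overline\lambda+\sum_{j=1}^m\frac{\alpha_j\gamma_\eps(a_j)}{z-a_j}.
$$
All residues of $f_1$ and $f_2$ are real. Hence the functions
$$
h_1(z)=\Re\int_0^zf_1(\xi)\,d\xi\mand h_2(z)=\Re\int_\eps^zf_2(\xi)\,d\xi
$$
are single-valued. Up to additive constants, they are
\begin{equation}\label{eq:h}
\begin{split}
h_1(z)&=\sum_{j=1}^m\alpha_j\log|z-a_j|,\\
h_2(z)&=\Re(\kappa\overline\lambda z)+\sum_{j=1}^m\alpha_j\gamma_\eps(a_j)\log|z-a_j|.
\end{split}
\end{equation}
We show that, for small $\eps>0$, the map $h=(h_1,h_2)$ has $m^2-1$ disjoint essential discs.

The set $\Re w^m=0$ consists of the $2m$ rays through the points $w_j^\pm=\zeta_je^{\pm\pi i/(2m)}$. With $\beta_j=\frac\pi m\left(\frac23-2j\right)$ we have
$$
\Re\left(\lambda(w_j^\pm)^{m-1}\right)=\cos\left(\beta_j\pm\left(\frac\pi2-\frac\pi{2m}\right)\right),
$$
and so
\begin{equation}\label{eq:sign}
\Re\left(\lambda(w_j^+)^{m-1}\right)\Re\left(\lambda(w_j^-)^{m-1}\right)=\sin^2\frac\pi{2m}-\sin^2\beta_j .
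\end{equation}
The distance from $\beta_j$ to $\pi\Z$ is $\pi/(3m)$ if $2j\equiv1\pmod m$, and is at least $2\pi/(3m)$ otherwise. Thus the product~\eqref{eq:sign} never vanishes, and it is negative for at least $m-1$ values of $j$.

\smallskip
{\it Step 3: zeros near the origin.}
As $\eps\to0^+$, we have
\begin{align*}
\eps^{-m}h_1(\eps w)&\to-\Re w^m,\\
\eps^{1-m}h_2(\eps w)&\to-\frac m{m-1}\Re\left(\lambda(w-1)^{m-1}\right),
\end{align*}
uniformly for bounded $w$. The first limit vanishes on $m$ lines through $0$, none of which contains $1$. The second vanishes on $m-1$ lines through $1$, none of which contains $0$, since $\Re\lambda\ne0$. No line of the first family is parallel to a line of the second, because~\eqref{eq:sign} does not vanish. So the two limits have $m(m-1)$ non-degenerate common zeros. For small $\eps>0$, this gives $m(m-1)$ disjoint essential discs for $h$ within distance $O(\eps)$ of the origin.

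\smallskip
{\it Step 4: zeros away from the origin.}
As $\eps\to0$, the map $h$ converges, locally uniformly outside the points $\zeta_j$, to a map $h^0=(h_1^0,h_2^0)$. Here $h_1^0(z)=\log|z^m-1|$ and
$$
h_2^0(z)=-\frac m{m-1}\Re(\lambda z^{m-1})+O(|z|^m)\qquad\text{as } z\to0.
$$
Using the principal branch of the root, put
$$
z_j(\tau)=\zeta_j(1+e^\tau)^{1/m},\qquad|\Im\tau|<\pi .
$$
These maps are injective, their images are pairwise disjoint and avoid $0$, and $h_1^0(z_j(\tau))=\Re\tau$. As $\varphi\to\pm\pi$, the point $z_j(i\varphi)$ tends to $0$ from the direction $w_j^\pm$.

If~\eqref{eq:sign} is negative, then $h_2^0$ therefore has opposite signs at $z_j(i\varphi_0)$ and $z_j(-i\varphi_0)$ for some $\varphi_0\in(0,\pi)$. For small $\delta>0$, consider the rectangle $|\Re\tau|\le\delta$, $|\Im\tau|\le\varphi_0$. The function $h_1^0\circ z_j$ has opposite signs on its two vertical sides, and $h_2^0\circ z_j$ has opposite signs on its two horizontal sides. So the image of the rectangle under $z_j$ is essential for $h^0$, and hence for $h$ when $\eps$ is small.

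We obtain $m-1$ essential discs which avoid $0$ and do not depend on $\eps$. For small $\eps$ they are disjoint from those of Step~3, and we have $m^2-1$ discs in all.

\smallskip
{\it Step 5: passing to polynomials.}
Fix such an $\eps$. The same discs are essential for $(h_1,h_2+3h_1)$. By~\eqref{eq:quad} and~\eqref{eq:h}, the coefficients of all the logarithms in $h_1$ and in $h_2+3h_1$ are positive. We approximate them by positive rational numbers, and we approximate $\Re(\kappa\overline\lambda z)$ by $K\log|1+\kappa\overline\lambda z/K|$ with a large integer $K$. After clearing denominators, we see that Lemma~\ref{lem:approx} applies with polynomials of the form
$$
P_1=b_1\prod_{j=1}^m(z-a_j)^{k_j},\qquad
P_2=b_2\left(1+\frac{\kappa\overline\lambda z}K\right)^{\ell}\prod_{j=1}^m(z-a_j)^{\ell_j},
$$
where all exponents are positive integers. Together they have $m+1$ distinct zeros and one pole, so $s(P_1,P_2)=m+2=s$.
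\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}\,{\rm(ii)}]
We start from the configuration used in~\cite{OP}. Let $\mu$ be the M\"obius transformation given by a generic rotation of the Riemann sphere. The sets $\Re z^a=0$ and $\Re\mu(z)^b=0$ consist of $a$ and of $b$ great circles, and the map $(\Re z^a,\Re\mu(z)^b)$ has $2ab$ non-degenerate zeros. Near these zeros it is the uniform limit of $\eps^{-1}(\log|P_1|,\log|P_2|)$ as $\eps\to0^+$, where
$$
P_1=1+\eps z^a\mand P_2=1+\eps\mu(z)^b.
$$
Here $s(P_1,P_2)\le a+b+2$. It remains to apply Lemma~\ref{lem:approx} and the bound~\eqref{eq:OP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}\,{\rm(iii)}]
Let $A_1=z^m$ and $A_2=i(z-b)^m$, where $b\ne0$ is small and $\arg b\notin\frac\pi{2m}\Z$. The polynomials $A_1^2-1$ and $A_2^2-1$ have $4m$ distinct zeros in total. So the Riemann surface $X$ of the field
$$
\C\left(z,\sqrt{A_1^2-1},\sqrt{A_2^2-1}\right)
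$$
covers the $z$-sphere with degree $4$, and it has genus $4m-3$ by the Riemann--Hurwitz formula. The functions $P_j=A_j+\sqrt{A_j^2-1}$ satisfy $P_j+1/P_j=2A_j$. Their zeros and poles thus lie among the four points over $z=\infty$, and $|P_j|=1$ exactly when $A_j\in[-1,1]$.

Each set $A_j^{-1}([-1,1])$ consists of $m$ segments of length $2$, centred at $0$ for $j=1$ and at $b$ for $j=2$. No two of these segments are parallel. For small $b$ the two sets meet in $m^2$ points, none of which is an endpoint. Hence~\eqref{eq:sys} has exactly $4m^2$ solutions in $X$.

The values of $P_1$ and $P_2$ determine $|z|$ and $|z-b|$, and so leave at most two choices for $z$. Together with $z$, they determine the point of $X$. The curve in $\C^*\times\C^*$ parametrised by $(P_1,P_2)$ therefore has between $2m^2$ and $4m^2$ unimodular points. Since $X$ covers its smooth projective model, it has genus at most $4m-3$ and at most four places at infinity.
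\end{proof}

\begin{remark}
Let $s_i$ be the number of distinct zeros and poles of $P_i$ alone. The examples in Theorem~\ref{thm:low}\,(ii) have exactly $2(s_1-1)(s_2-1)$ solutions, and one might hope that this is an upper bound in general. It is not: for $s_1=s_2=3$ there can be ten solutions.

Take $P_1=(z^2-1)/2$, whose level curve $\Gamma=P_1^{-1}(\T)$ is an analytic Jordan curve symmetric in both axes. Put
$$
\phi_1=\Re z,\qquad\phi_2=\Re\frac{2z}{z^2-1},\qquad\phi_3=\log\left|\frac{z-1}{z+1}\right|.
$$
On $\Gamma$ we have $\phi_2=\frac12(|z|^2-1)\phi_1$, while $\phi_3$ is not algebraic, so the three functions are linearly independent there. Near a point of $\Gamma$ in the open first quadrant where their Wronskian is non-zero, some real combination $\phi=c_1\phi_1+c_2\phi_2+c_3\phi_3$ has two simple zeros. As $\phi$ is odd in $\Re z$ and even in $\Im z$, it changes sign at least $4\cdot2+2=10$ times on $\Gamma$. On $\Gamma$, the function
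\begin{multline*}
(1+\eps c_3)\log|z-1+\eps c_2|+(1-\eps c_3)\log|z+1+\eps c_2|\\
-2\log|1-\eps c_1z/2|-\log2
\end{multline*}
equals $\eps\phi+O(\eps^2)$. For small $\eps>0$ it therefore has finitely many, and at least ten, zeros there. If $\eps c_3$ is rational, it is a multiple of $\log|P_2|$ for a rational function $P_2$ with $s_2=3$.
\end{remark}

\begin{remark}
By Theorems~\ref{thm:main} and~\ref{thm:low}, the largest finite number of solutions of~\eqref{eq:sys} for a given $s\ge4$ lies between $(s-2)^2-1$ and $(s-2)(3s-5)$. We have not determined the leading constant. We also do not know whether the number of isolated solutions is always $O(s_1s_2)$. Theorem~\ref{thm:main} gives this when $s_1$ and $s_2$ are of the same order, and also when $s_1\le s_2$ and $n_1=O(s_1)$.
\end{remark}

\end{document}
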